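# Vacuum-driven ratchet current: an exact ħ^{2/3} law and the failure of effective temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical behavior of the stationary current of the dissipative kicked rotor in a zero temperature environment, working directly with the master equation. In an open region of the parameter space, where the only classical attractor is a rest point, the quantum current is asymptotic to a positive constant times $\hbar^{2/3}$, and the stationary state has width $\hbar^{1/3}$. The constant is identified. The thermal current in this region is exponentially small, so no effective temperature reproduces both the current and the width, even at a single parameter point. For arbitrary parameters, we show that a trapping region which avoids zero momentum, but can be reached from it, removes all but an exponentially small probability from small momenta. This yields ratchets whose quantum current stays of order one as $\hbar\to0$, although their thermal current vanishes with the temperature.

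## I. Introduction

Ratchets turn unbiased forcing into directed motion, and serve as models for molecular motors, particle separation and cold atoms [1]. A standard quantum example is the asymmetrically kicked rotor with friction [2]. Its classical parameter space is organized by Isoperiodic Stable Structures (ISSs), inside which the attractors are periodic [3].

How do vacuum fluctuations change this picture? Carlo [4] conjectured that they act essentially as Gaussian noise of strength $\hbar$. Beims *et al.* [5] compared the Quantum Ratchet Current (QRC) numerically with the thermal Classical Ratchet Current (CRC) and with the semiclassical map of Dittrich and Graham [6]. They found that the vacuum blurs the ISSs and can activate currents. They also found that the temperature must be refitted from one parameter point to the next.

Later simulations supported the thermal picture over most of the parameter space [7,8]. Reference [8] derived the Wigner equation to first order in $\hbar$, including a position diffusion proportional to $\hbar/|p|$. It reported deviations from the thermal picture in the large regular regions, one of them at weak forcing. In a chaotic regime, Ref. [2] fitted a power $\hbar^{0.6}$ to the quantum correction of the current. None of these works derives an asymptotic law for the stationary QRC.

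In driven oscillators, quantum activation has exponentially small rates [9]. Seibold [10] recently showed that vacuum and thermal baths can then select different attractors, because the exponents differ. Rigorous correspondence theorems [11] concern finite times and smooth Lindblad operators. The operators of the rotor are singular at zero momentum, and this singularity produces the effects studied here.

In this work we prove three results.

1. At weak kicks the activated current obeys a power law, $C_Q\sim\text{const}\cdot\hbar^{2/3}$, which no temperature can match together with the width of the state (Theorem 1 and its corollary).
2. At any kick strength, a classical reachability condition forces the quantum state to leave the neighborhood of $p=0$ (Theorem 2).
3. For a suitable potential, the QRC and the CRC differ by an amount of order one in the limit of weak fluctuations (Theorem 3).

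Section II introduces the quantum, semiclassical and classical problems. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. Models

Throughout, $K>0$ and $0<\gamma<1$ are fixed and $\hbar=\hbar_{eff}$ is small. The letters $c,C$ denote positive constants independent of $\hbar$ and of the temperature.

### A. The Quantum Problem

We measure time in kick periods and put $\lambda=|\ln\gamma|$. Between kicks,

$$\dot\rho=-\frac{i\hbar}{2}[\hat n^2,\rho]+\lambda\sum_\pm\Big(L_\pm\rho L_\pm^\dagger-\tfrac12\{L_\pm^\dagger L_\pm,\rho\}\Big),\qquad L_\pm=\sum_{n\ge1}\sqrt n\,|\pm(n-1)\rangle\langle\pm n|. \tag{1}$$

Define

$$h=(1-\gamma)\hbar/\lambda,\qquad \varepsilon=h^{1/3},\qquad \hat p=h\hat n .$$

The kick is $U=e^{-iKV(\hat x)/h}$, where $V$ is a real trigonometric polynomial and $f=-V'$. With this scaling, $p$ is the distance covered in the next period and $K$ is the parameter $K'$ of Ref. [5]. The *standard ratchet* has the force used in the maps of Ref. [5],

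$$f(x)=\sin x+\tfrac12\sin(2x+\pi/2). \tag{2}$$

One period acts as $\Phi(\rho)=U\mathcal D(\rho)U^\dagger$, where $\mathcal D$ is the time-one map of (1). We use the quantum jump form of $\mathcal D$. Let

$$w_n(k)=\binom nk(1-\gamma)^k\gamma^{n-k}.$$

Without jumps, the Kraus operator is $M_0=\gamma^{|\hat n|/2}e^{-i\hbar\hat n^2/2}$. All jumps in one period have the same sign. For $k\ge1$ jumps at times $t_i$, up to a phase independent of $n$,

$$M_{\pm,k}|\pm n\rangle=\sqrt{w_n(k)}\;e^{-i\hbar n^2/2+i\hbar n\sum_i(1-t_i)}\,|\pm(n-k)\rangle\quad(n\ge k), \tag{3}$$

and the other basis states are annihilated. Then $\mathcal D(\rho)=\sum\mathbb E\,M\rho M^\dagger$. The average $\mathbb E$ is over independent $t_i\in[0,1]$ with density $\lambda e^{-\lambda t}/(1-\gamma)$.

Let $\mathcal M(\rho)=\mathrm{Tr}\,\rho e^{2|\hat n|}$. Analyticity of $V$ gives $\|e^{\pm\hat n}Ue^{\mp\hat n}\|\le e^{C/h}$, and (3) gives $\mathcal D^*(e^{2|\hat n|})=(1-\gamma+\gamma e^2)^{|\hat n|}$. By Jensen's inequality, $\mathcal M(\Phi\rho)\le e^{C/h}\mathcal M(\rho)^s$ for some $s<1$.

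Hence a set $\{\mathcal M\le e^{C'/h}\}$ is invariant and absorbs a dense set of states. It is convex and compact in trace norm. It therefore contains a stationary state, and it contains every stationary state.

From now on $\rho$ is any stationary state and $\langle\cdot\rangle$ is its expectation. The QRC is $C_Q=\langle\hat p\rangle$. By the bound on $\mathcal M$, observables of polynomial growth can be cut off at a large fixed $|p|$ with error $O(h^\infty)$. We do so without further comment.

### B. The Semiclassical Problem

The deterministic limit is the map $F=F_1\circ F_0$ of the cylinder, with

$$F_0(x,p)=(x+p,\gamma p),\qquad F_1(x,p)=(x,p+Kf(x)).$$

For matrix indices we write

$$l=n'-n,\qquad \nu=(n+n')/2,\qquad N=|n|+1.$$

The Weyl operator of $a(x,p)=\sum_l a_l(p)e^{ilx}$ has entries $\mathrm{Op}(a)_{n'n}=a_l(h\nu)$. We abbreviate $\langle a\rangle=\langle\mathrm{Op}(a)\rangle$.

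We use three standard facts [12]:

- $\mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}(ab)$;
- $U^\dagger\mathrm{Op}(a)U=\mathrm{Op}(a\circ F_1)$;
- $\mathrm{Op}(a)\ge0$ if $a\ge0$ (Gårding's inequality).

They hold up to norm errors $O(h)$ for fixed smooth symbols, and $O(\varepsilon)$ when $|\partial^\alpha a|,|\partial^\alpha b|\le C_\alpha\varepsilon^{-|\alpha|}$.

Double sums are estimated with the Schur test. For $s_{nn'},\omega_n\ge0$ and any set of pairs $(n,n')$,

$$\sum s_{nn'}\omega_n\omega_{n'}|\rho_{nn'}|\le\Big(\sum s_{nn'}\omega_n^2\rho_{nn}\Big)^{1/2}\Big(\sum s_{nn'}\omega_{n'}^2\rho_{n'n'}\Big)^{1/2}. \tag{4}$$

The environment records the signed number of jumps. Accordingly, define unit vectors $v(n)\in\ell^2(\mathbb Z)$ by

$$v_j(n)=\sqrt{w_{|n|}(|j|)}\ \text{ if }jn\ge0,\qquad v_j(n)=0\ \text{ otherwise},$$

and put $B_{nn'}=v(n)\cdot v(n')$. For $n,n'\ge0$ we have $B_{nn'}=\sum_k\beta_k$, with $\beta_k=\sqrt{w_n(k)w_{n'}(k)}$. For opposite signs, $B_{nn'}=\gamma^{|l|/2}$. First and second differences in $n$ are written $\nabla$ and $\nabla^2$.

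**Lemma 1.** We have

$$\|\nabla v(n)\|\le CN^{-1/2},\qquad\|\nabla^2v(n)\|\le CN^{-1},\qquad 1-B_{nn'}\le Cl^2/N. \tag{5}$$

For $n,n'\ge0$ and $r=0,1,2$,

$$\sum_k\beta_k\,|k-(1-\gamma)\nu|^r\le CN^{r/2}e^{-cl^2/(N+|l|)}. \tag{6}$$

In particular $\sum_{n'}B_{nn'}\le C\sqrt N$. If $|\nu|\to\infty$ with $l^2/|\nu|$ bounded, then

$$B_{nn'}=e^{-\sigma^2l^2/(2|\nu|)}+o(1),\qquad\sigma^2=\frac{1-\gamma}{4\gamma}. \tag{7}$$

*Proof.* Let $r_n=w_{n-1}/w_n=(n-k)/(\gamma n)$. Under $w_n$, the second and fourth moments of $1-r_n$ are $O(n^{-1})$ and $O(n^{-2})$. Componentwise, the first and second backward differences of $v$ equal $v(n)$ multiplied by

$$1-\sqrt{r_n}\qquad\text{and}\qquad(1-\sqrt{r_n})^2+\sqrt{r_n}\,(\sqrt{r_{n-1}}-\sqrt{r_n}).$$

The last term is zero for $k=n$, and otherwise at most $|r_{n-1}-r_n|\le C/n$ in modulus. With the symmetry $n\to-n$, this proves the first two bounds in (5). The third follows from $1-B_{nn'}=\frac12\|v(n)-v(n')\|^2$ if $|l|\le N/2$, and is trivial otherwise.

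Apply Cauchy–Schwarz with tilts $e^{(s\pm s')k}$, followed by Hoeffding's bound. This gives

$$\sum_k\beta_ke^{s[k-(1-\gamma)\nu]}\le\exp\big[-(1-\gamma)s'l/2+\nu(s^2+s'^2)/4\big].$$

The choices $s'=(1-\gamma)l/\nu$ and $s=\pm\nu^{-1/2}$ yield (6). Equation (7) follows from the de Moivre–Laplace theorem, since the two binomials have variance $\sim\gamma(1-\gamma)\nu$ and means differing by $(1-\gamma)l$. ∎

The next lemma replaces the semiclassical map by a balance equation with a controlled error.

**Lemma 2.** Let $a$ be smooth and supported in a fixed compact set, and let $b=a\circ F$. Then

$$\langle a-b\rangle=\mathcal J(b)+\mathcal R,\qquad\mathcal J(b)=\sum_{n,n'}(B_{nn'}-1)\,b_l(h\nu)\,\rho_{nn'}. \tag{8}$$

If $a$ is independent of $h$, then $\mathcal R=O(h)$. We have $\mathcal R=O(\varepsilon+\varepsilon^2\langle\sqrt N\rangle)$ in each of the following cases:

- $a$ is bounded and $|\partial^\alpha a|\le C_\alpha\varepsilon^{1-|\alpha|}$ for $|\alpha|\ge1$;
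- $|\partial^\alpha a|\le C_\alpha\varepsilon^{-|\alpha|}$ and the support of $a$ has diameter $O(\varepsilon)$.

*Proof.* Put $\tilde a=a\circ F_1$. By stationarity, $\langle a\rangle=\langle\mathcal D^*\mathrm{Op}(\tilde a)\rangle$ up to an allowed error. Let $\psi(Y,q)=e^{ilY}\tilde a_l(q)$. For $n,n'\ge0$, Eq. (3) gives

$$[\mathcal D^*\mathrm{Op}(\tilde a)]_{n'n}=\sum_k\beta_k\,\mathbb E\,\psi\big(Y,h(\nu-k)\big),\qquad Y=\hbar\nu-\hbar\sum_{i\le k}(1-t_i). \tag{9}$$

Expand $\psi$ about $(p,\gamma p)$, with $p=h\nu$. The zeroth order term is $B_{nn'}b_l(p)$, which gives (8).

Both increments have conditional means proportional to $h[k-(1-\gamma)\nu]$, and $Y$ has conditional variance $O(h^2k)$. By (6), their first absolute moments and second moments, weighted by $\beta_k$, are $O(h\sqrt N)$ and $O(h^2N)$. By symmetry the same holds with $|n'|+1$ in place of $N$.

In the two $h$-dependent cases, $|l\tilde a_l|+|\tilde a_l'|\le C(1+\varepsilon|l|)^{-2}$. Summing over $l$ with (4) gives an error $Ch\langle\sqrt N\rangle/\varepsilon$, as claimed.

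For fixed $a$, write $\beta_k=\frac12(w_n+w_{n'})-\frac12(\sqrt{w_n}-\sqrt{w_{n'}})^2$. Cauchy–Schwarz and (5) give $|\sum_k\beta_k[k-(1-\gamma)\nu]|\le Cl^2$. A second order expansion then bounds the error in (9) by $C(h+h^2N)$ times a rapidly decreasing function of $l$. Since $\langle hN\rangle\le C$, this contributes $O(h)$.

Nonpositive indices are treated by reflection. For opposite signs only $k=0$ occurs, with weight $\gamma^{|l|/2}$ and increments $O(h|l|)$, so these entries contribute an error $O(h)$. ∎

### C. The Classical Problem

The thermal map is

$$x'=x+p+\sqrt T\,\zeta_1,\qquad p'=\gamma p+\sqrt T\,\zeta_2+Kf(x'), \tag{10}$$

with independent centered Gaussian pairs $(\zeta_1,\zeta_2)$ at different steps. Integrating the Langevin equation of Ref. [5] over one period gives a nondegenerate pair with variances

$$s_1=\frac{2\lambda-3+4\gamma-\gamma^2}{\lambda^2},\qquad s_2=\frac{(1-\gamma)^2(1-\gamma^2)}{\lambda^2}. \tag{11}$$

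References [4,7,8] use noise in the momentum only, $\zeta_1=0$. The CRC is $C_T=\mathbb E_T\,p$, taken in any stationary law.

The standard ratchet has two rest points $z_j=(x_j,0)$:

$$x_u=-\alpha,\qquad x_s=\pi+\alpha,\qquad\alpha=\arcsin\tfrac{\sqrt3-1}{2}.$$

The point $z_u$ is always a hyperbolic saddle. The point $z_s$ is a hyperbolic sink when $\kappa=K|f'(x_s)|<2(1+\gamma)$. We consider the following condition.

**(H)** The point $z_s$ is a hyperbolic sink. There is a smooth function $G$, tending to $+\infty$ with $|p|$, such that $G\circ F<G$ on the set $\Omega$ of all points other than $z_s,z_u$.

Condition (H) holds throughout the region

$$KL<2(1-\gamma),\qquad L=\max V''\approx1.76. \tag{12}$$

To see this, put $q=p-Kf(x)$ and $G=KV(x)+q^2/(2\gamma)$. This is the usual energy function of the heavy-ball iteration [13]. Taylor's inequality for $V$ gives

$$G-G\circ F\ge(1-\gamma-KL/2)\,p^2+(q-\gamma p)^2/(2\gamma).$$

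The right side vanishes only at the rest points, and $\kappa\le KL<2$.

Under (H), every orbit converges to a rest point. The stable manifold of $z_u$ is an analytic curve whose tangent at $z_u$ is not horizontal, so it meets $p=0$ in a countable set. Thus almost every orbit starting at $(x,0)$ converges to $z_s$. We write $\Delta(x)=\sum_{t\ge0}p_t$ for its total displacement.

## III. Results

### A. Ratchet current

Two objects determine the current. The first is the Markov chain

$$X'=X+P+\frac{\sigma\xi}{\sqrt{|P|}},\qquad P'=\gamma P-\kappa X', \tag{13}$$

where the $\xi$ are independent standard normal variables. Its noise corresponds to the $\hbar/|p|$ diffusion of Refs. [6,8]. The second is the jump intensity

$$J(\theta)=\frac1{2\pi}\sum_{j\in\mathbb Z}\Big|\sum_nv_j(n)e^{in\theta}\Big|^2\ \ge\ \frac1{2\pi}\Big(\frac{1-\gamma}{1-2\sqrt\gamma\cos\theta+\gamma}\Big)^2 . \tag{14}$$

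The lower bound is the term $j=0$. We show below that $J$ is integrable away from $\theta=0$.

**Theorem 1.** Consider the standard ratchet under (H), and let $h\to0$.

(a) The chain (13) has a unique invariant probability $\mu$. In the variables $(X,P)=(x-x_s,p)/h^{1/3}$, the Wigner distribution of $\rho$ converges weakly to $\mu$. Moreover, $ch^{1/3}\le\langle|\hat p|\rangle\le Ch^{1/3}$.

(b) The density of $P$ at zero,

$$\mathcal P_0=\int\frac{\sqrt{|P|}}{\sqrt{2\pi}\,\kappa\sigma}\exp\Big[-\frac{|P|\,(\gamma P-\kappa X-\kappa P)^2}{2\kappa^2\sigma^2}\Big]d\mu, \tag{15}$$

is finite and positive, and

$$\lim_{h\to0}\frac{C_Q}{h^{2/3}}=\mathcal P_0\int_0^\pi J(\theta)\,[\Delta(x_s+\theta)+\Delta(x_s-\theta)]\,d\theta. \tag{16}$$

(c) In the region (12),

$$C_Q=\big(\Gamma+o(1)\big)\,h^{2/3},\qquad\Gamma=2\pi\mathcal P_0\int_{\pi-2\alpha}^{\pi}J(\theta)\,d\theta>0. \tag{17}$$

The physical picture is as follows. The state spreads over about $h^{-2/3}$ momentum levels, so each of the lowest levels has probability of order $h^{2/3}$. On these levels the environment resolves $n$ to within a few units, and therefore scatters $x$ by angles of order one. The scattering is symmetric, but the potential well is not. This is the mechanism of a flashing ratchet [14], with the vacuum supplying the flashes.

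*Proof.* Fix $\delta>0$ so small that, for $|q|\le3\delta$, the equation $Kf(y)=-q$ has exactly two solutions $y_s(q),y_u(q)$, both simple. Put

$$D=h+\max_{|hm|\le\delta}\rho_{mm},\qquad\bar p=\varepsilon+\langle|\hat p|\rangle .$$

Summing over levels gives, for $R\ge1$,

$$\langle N^{-1/2}\rangle\le C\sqrt D,\qquad\langle N^{-3/2}\mathbf 1_{N\ge R}\rangle\le CDR^{-1/2}. \tag{18}$$

*Step 1: probability away from the rest points.* By (5),

$$1-B_{nn'}=\tfrac12l^2d_n+O(l^6N^{-3/2}),\qquad d_n=\|\nabla v(n)\|^2\le C/N.$$

For a fixed smooth $b$, the first term contributes $\frac12\langle\mathrm{Op}(b_{xx})\,d_{\hat n}\rangle$ to $\mathcal J(b)$. Apply Cauchy–Schwarz to this term and (4) to the remainder. By (18), the part of $\mathcal J(b)$ with $N\ge R$ satisfies

$$|\mathcal J_{N\ge R}(b)|\le CR^{-1/4}\Big[D+\sqrt{D\,(\langle b_{xx}^2\rangle+Ch)}\Big]. \tag{19}$$

Given $z\in\Omega$, choose a closed interval $I\subset(G(Fz),G(z))$ containing neither $G(z_s)$ nor $G(z_u)$. By compactness, we can take $I$ so short that $G\circ F\in I$ implies $G>\max I$. Let $\chi$ decrease smoothly from 1 to 0 across $I$, and put $e=\chi(G)^4$.

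The function $e\circ F-e$ is nonnegative, has compact support in $\Omega$, and equals 1 near $z$. The fourth power and the choice of $I$ ensure that

$$(e\circ F)_{xx}^2\le C\,(e\circ F-e).$$

Put $E=\langle e\circ F-e\rangle+Ch\ge0$. Equations (8) and (19), with Gårding's inequality, give $E\le CD+C\sqrt{DE}$. Hence $E\le CD$. A finite covering now shows that

$$|\langle a\rangle|\le C_aD\qquad\text{for all }a\in C_c^\infty(\Omega). \tag{20}$$

*Step 2: occupation of one level.* We have $\langle n|U^\dagger|m\rangle=u(n-m)$, where $u(j)=(2\pi)^{-1}\int e^{iKV(x)/h-ijx}dx$. For $q=hj$ with $|q|\le2\delta$, stationary phase gives

$$u(j)=\sqrt h\sum_{r=s,u}A_r(q)e^{iS_r(q)/h}+O(h^{3/2}),\qquad S_r'=-y_r,\quad|A_r|^2=\frac1{2\pi K|f'(y_r)|}. \tag{21}$$

The functions $f'$ and $f''$ have no common zero. Van der Corput's lemma [15] therefore gives $|u(j)|\le Ch^{1/3}$ for all $j$.

By stationarity, $\rho_{mm'}=\langle Q\rangle$ with $Q=\mathcal D^*(U^\dagger|m'\rangle\langle m|U)$. For $n,n'\ge0$,

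$$Q_{n'n}=\sum_k\beta_k\,\mathbb E[e^{ilY}]\;u(n'-k-m')\,\overline{u(n-k-m)}. \tag{22}$$

Jumps only decrease $|n|$. Thus, for $|hm|,|hm'|\le\delta$ and all signs of $n,n'$,

$$|Q_{n'n}|\le CB_{nn'}\omega_n\omega_{n'},\qquad\omega_n^2=h+h^{2/3}\mathbf 1_{|hn|>\delta}. \tag{23}$$

Equation (4), Lemma 1 and (20) give $D\le Ch\langle\sqrt N\rangle+Ch^{1/6}D$. Consequently,

$$D\le Ch\langle\sqrt N\rangle\le C\sqrt{h\bar p}. \tag{24}$$

*Step 3: width of the state.* Write $[y]=(|y|^2+\varepsilon^2)^{1/2}$, and $Z=z-z_j$ near a rest point. Near $z_s$ take $b=[Z]$, in a Euclidean norm for which $F'(z_s)$ is a contraction. Near $z_u$ take $b=[Z^-]-[Z^+]$, where $Z^-$ and $Z^+$ are the stable and unstable linear coordinates. Multiply by fixed cutoffs.

In small fixed neighborhoods of the rest points,

$$b\circ F^{-1}-b\ge c[Z]-C\varepsilon.$$

Elsewhere the left side is bounded, and (20) applies.

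Each bracket is convex in $x$ with bounded slope. So $\int|b_{xx}|dx\le C$ and $|b_l|\le C/l^2$. Since $\sum_{l\ne0}l^{-2}\min(1,l^2/N)\le CN^{-1/2}$, Eqs. (4), (5) and (18) give $|\mathcal J(b)|\le C\sqrt D$.

Let $d_\varepsilon\ge0$ equal $[Z]$ near the rest points, with a fixed cutoff. Lemma 2, Gårding's inequality, (20) and (24) yield

$$\bar p+|\langle d_\varepsilon\rangle|\le C\big[\varepsilon+(\varepsilon^3\bar p)^{1/4}+(\varepsilon\bar p)^{1/2}\big].$$

It follows that

$$\bar p\le C\varepsilon,\qquad\langle d_\varepsilon\rangle\le C\varepsilon,\qquad D\le C\varepsilon^2,\qquad\langle\sqrt N\rangle\le C/\varepsilon. \tag{25}$$

*Step 4: scaling limit.* Along a subsequence, $\langle A((z-z_j)/\varepsilon)\rangle\to\int A\,d\mu_j$ for all $A\in C_c^\infty(\mathbb R^2)$. The measures $\mu_s,\mu_u$ are positive by Gårding's inequality. By (20) and (25), their masses add to one, their first moments are finite, and their $P$-marginals have bounded densities.

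Apply Lemma 2 to $b=A((z-z_j)/\varepsilon)$, with $A$ supported in $P\ne0$. Here $\mathcal R\to0$ and $|b_l|\le C\varepsilon(1+\varepsilon|l|)^{-2}$. So (4) and (7) allow us to replace $B_{nn'}$ by $e^{-\sigma^2l^2/(2|\nu|)}$. This convolves $A$ in $X$ with a Gaussian of variance $\sigma^2/|P|$:

$$\int A\circ F'(z_j)^{-1}\,d\mu_j=\int\mathbb E\,A\big(X+\sigma\xi/\sqrt{|P|},\,P\big)\,d\mu_j .$$

The two sides define measures of equal mass, and the right one does not charge $P=0$. They therefore coincide. Thus $\mu_j$ is invariant under this noise followed by $F'(z_j)$.

At the saddle, conditional Jensen's inequality shows that one step multiplies $\int|Z^+|d\mu_u$ by at least the unstable eigenvalue. So $\mu_u$ is carried by $Z^+=0$. But $Z^+$ depends on $X$, because $f'(x_u)\ne0$, and hence it has a density after one step. Therefore $\mu_u=0$.

At the sink the chain is (13). Two successive values of $P$ have an almost everywhere positive joint density, and they determine $(X,P)$ by an invertible linear map. Every invariant probability is thus equivalent to Lebesgue measure. Distinct ergodic ones would be mutually singular, so there is only one.

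This proves (a). The integrand in (15) is positive for $P\ne0$ and at most $C\sqrt{|P|}$, so $0<\mathcal P_0<\infty$.

*Step 5: the lowest levels.* We claim that, for fixed $m,m'$,

$$\varepsilon^{-2}\rho_{mm'}\to\mathcal P_0\,e^{i(m'-m)x_s}. \tag{26}$$

Let $\chi_\eta(P)$ be a smooth cutoff, equal to 1 for $\eta\le|P|\le1/\eta$ and supported in $\eta/2\le|P|\le2/\eta$. Multiply $Q_{n'n}$ by $\chi_\eta(h\nu/\varepsilon)\mathbf 1_{|l|\le1/(\eta\varepsilon)}$.

By (20) and (25), the levels outside $2\eta\le|hn|/\varepsilon\le1/(2\eta)$ contribute at most $(C\sqrt\eta+o(1))\varepsilon^2$ to $\langle\omega^2\sqrt N\rangle$. For the other levels, (6) controls the discarded values of $l$. By (4) and (23), the cutoff changes $\langle Q\rangle$ by at most $(C\eta^{1/4}+o(1))\varepsilon^2$.

Now fix $\eta$, and take $\nu>0$; the case $\nu<0$ is the same after reflection. By (6), we may restrict (22) to $|k-(1-\gamma)\nu|\le\varepsilon^{-3/2}$, with error $o(h)$. With $p=h\nu$, we then have $\mathbb Ee^{ilY}=e^{ilp}+o(1)$. Both arguments $q$ in (21) equal $\gamma p+O(\varepsilon^{3/2})$.

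Using (7), the product of branch $r$ with itself contributes

$$h\,|A_r(0)|^2\,e^{i(m'-m)x_r}\,e^{-\sigma^2l^2/(2|\nu|)}\,e^{il[p-y_r(\gamma p)]}+o(h). \tag{27}$$

A product of different branches contributes $O(h)\sum_k\beta_ke^{i\Theta_k}+o(h)$, where $\Theta_{k+1}-\Theta_k=\pm(x_s-x_u)+o(1)$. The sequence $\beta_k$ is log-concave with maximum $O(\nu^{-1/2})$, so its total variation tends to zero. Shifting $k$ by one shows that $(1-e^{\pm i(x_s-x_u)})\sum_k\beta_ke^{i\Theta_k}\to0$. These products are therefore $o(h)$.

Each row has $O(1/\varepsilon)$ retained entries, so all the errors contribute $o(\varepsilon^2)$. The cutoff in $l$ can be removed from (27) at a cost $Ce^{-c/\eta}\varepsilon^2$. What remains is the Weyl operator of

$$\chi_\eta(p/\varepsilon)\sum_r\frac{h\,e^{i(m'-m)x_r}}{K|f'(x_r)|}\;\mathcal G\big(x+p-y_r(\gamma p)\big),$$

where $\mathcal G$ is the periodized centered Gaussian density of variance $\sigma^2h/|p|$. Use $y_s(q)=x_s+q/\kappa+O(q^2)$ and Step 4, and then let $\eta\to0$. This gives (26).

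*Step 6: jumps.* Let $b$ be fixed, with $b_{xx}=0$ near both rest points, and put $\varphi(\theta)=b(x_s+\theta,0)$. We claim that

$$\varepsilon^{-2}\mathcal J(b)\to\mathcal P_0\int_0^\pi J(\theta)\,[\varphi(\theta)+\varphi(-\theta)-2\varphi(0)]\,d\theta. \tag{28}$$

By (19), (20) and (25), the levels $N\ge R$ contribute $O(R^{-1/4})$ to the left side. By (26) and the rapid decay of $b_l$, the remaining part converges to

$$\mathcal P_0\sum_{N<R}\sum_l(B_{n,n+l}-1)\varphi_l .$$

Constants do not contribute to this sum. Neither does the odd part of $\varphi$, since $B_{nn'}=B_{-n,-n'}$. As $\varphi$ is affine near 0, we may therefore assume that it is even and vanishes near 0. Then $\sum_l\varphi_l=0$, and $\varphi=(2\cos\theta-2)^2\psi$ with $\psi$ smooth.

Sum by parts twice. By (5), $\nabla^2v$ is square summable, so the boundary terms vanish as $R\to\infty$. The double sum tends to

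$$\sum_{n,l}\psi_l\,\nabla^2v(n)\cdot\nabla^2v(n+l)=\int_{-\pi}^\pi\varphi J\,d\theta,$$

by Parseval's identity. This proves (28). Parseval's identity also shows that $\theta^4J(\theta)$ is integrable.

*Step 7: the current.* By (20) and (25), along a subsequence $\varepsilon^{-2}\langle\cdot\rangle$ converges on $\Omega$ to a positive, locally finite measure $\mathfrak m$. Positivity holds because the Gårding error is $O(h)=o(\varepsilon^2)$.

Let $\mathfrak j$ be the measure $\mathcal P_0J(\theta)d\theta$, placed on the points $(x_s+\theta,0)$. Equations (8) and (28), for $b\in C_c^\infty(\Omega)$, give $\mathfrak m=F_*(\mathfrak m+\mathfrak j)$. Hence

$$\mathfrak m\ge\mathfrak m_0=\sum_{t\ge1}F^t_*\mathfrak j .$$

The functions $e$ of Step 1 are constant near the rest points, so (28) applies to them too:

$$\int(e\circ F-e)\,d\mathfrak m=\int[e(z_s)-e\circ F]\,d\mathfrak j=\int(e\circ F-e)\,d\mathfrak m_0 .$$

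The last equality is a telescoping sum, since $\mathfrak j$-almost every orbit converges to $z_s$. The integrand $e\circ F-e$ is nonnegative and can be made equal to 1 near any point of $\Omega$. Thus $\mathfrak m=\mathfrak m_0$.

Choose a smooth periodic $a(x)$ with slope $-1$ near $x_s$ and $x_u$. The function $\tilde p=p-a+a\circ F$ vanishes near the rest points and on $p=0$. Moreover,

$$C_Q=\langle\tilde p\rangle+\langle a-a\circ F\rangle,\qquad\sum_{t\ge1}\tilde p\big(F^t(x,0)\big)=\Delta(x)+a(x_s)-a(x).$$

Evaluate the first expectation with $\mathfrak m_0$, and the second with (8) and (28). The terms containing $a$ cancel, and (16) follows.

Finally, assume (12). The maximum of $V$ is $V(x_u)$. On the unrolled cylinder, the curve $\{F(x,0):x_u<x<x_u+2\pi\}$ is connected, contains $z_s$, and lies in $\{G<KV(x_u)\}$. The same is true of all its forward images. This sublevel set avoids the lines $x\in x_u+2\pi\mathbb Z$, so the orbits stay in their well and $\Delta(x)=x_s-x$ there.

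The nearest barrier lies at distance $\pi-2\alpha$ to the right of $x_s$. The bracket in (16) is therefore 0 for $\theta<\pi-2\alpha$ and $2\pi$ for $\pi-2\alpha<\theta<\pi$. Together with (14), this proves (c). ∎

### B. Comparison between QRC and CRC

Thermal noise behaves differently at the same parameters.

**Proposition.** Under (H), for either noise model in (10) and small $T$,

$$|C_T|\le e^{-c/T},\qquad c\sqrt T\le\mathbb E_T|p|\le C\sqrt T .$$

The lower bound holds for all $T$.

*Proof.* Given $z\in\Omega$, choose $y\in(G(Fz),G(z))$ different from $G(z_s)$ and $G(z_u)$. The map $F$ sends the compact set $\{G\le y\}$ into its interior, so the stationary flux out of it is at most $e^{-c/T}$. The inward flux is equal to the outward one. Points near $z$ enter the set with probability at least $1/2$, so a neighborhood of $z$ has exponentially small mass.

Also, $p$ is a bounded variable plus a Gaussian one of variance $O(T)$. Hence all but exponentially small mass lies in any given neighborhoods of the rest points.

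With $a$ from Step 7, stationarity gives $C_T=\mathbb E_T[p-a(x)+a(x')]$. Near the rest points the conditional mean of the bracket is exponentially small, because $a$ has slope $-1$ and $\zeta_1$ is centered. This bounds $C_T$.

The function $b$ of Step 3 with $\varepsilon=0$ is Lipschitz, so $\mathbb E_T[b-b\circ F]=O(\sqrt T)$. Since $b-b\circ F\ge c|Z|$ near the rest points, $\mathbb E_T|p|\le C\sqrt T$. Finally, given the past and $\zeta_1$, the variable $p'$ is Gaussian with variance at least $cT$. This gives the lower bound. ∎

**Corollary.** Fix any point of the region (12).

(a) No choice of $T(\hbar)$ reproduces both $C_Q$ and $\langle|\hat p|\rangle$ as $\hbar\to0$, even up to constant factors.

(b) If $T=o(\hbar^{2/3})$, and in particular if $T\propto\hbar$, the quantum and thermal momentum distributions concentrate on disjoint ranges of $|p|$.

*Proof.* Matching the width forces $T=O(\hbar^{2/3})$, and then $C_T/C_Q\to0$. For (b), choose $r$ with $\sqrt T\ll r\ll h^{1/3}$. The thermal probability of $|p|\le r$ tends to one. The quantum probability tends to zero, by the bound on $D$ in (25). ∎

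### C. Quantum activation of the ratchet current

We now drop (H) and allow any trigonometric polynomial $V$. The classical dynamics may be chaotic and multistable.

**Theorem 2.** Let $S$ be a compact set disjoint from $p=0$, with $F(S)\subset\operatorname{int}S$. Suppose that some orbit starting on $p=0$ enters $S$. Then there are $\delta,c>0$ such that, for small $h$,

$$\langle\mathbf 1_{|\hat p|\le\delta}\rangle\le e^{-c/h}.$$

For example, $S$ can be a neighborhood of a transporting periodic sink of an ISS, provided the orbit avoids $p=0$ and its basin meets $p=0$. A coexisting rest point then loses its stationary weight, however large its own basin.

For the proof we use the coherent states and Husimi operators

$$\langle n|z\rangle=(h/\pi)^{1/4}e^{-(hn-p)^2/(2h)-inx},\qquad\Pi_S=\int_S|z\rangle\langle z|\,\frac{dx\,dp}{2\pi h}.$$

The operator associated with the whole cylinder is the identity.

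**Lemma 3.** Let $S,S'$ be compact.

(a) If $F_1(S)\subset\operatorname{int}S'$, then $U^\dagger\Pi_{S'}U\ge\Pi_S-e^{-c/h}$.

(b) If $S$ avoids $p=0$ and $F_0(S)\subset\operatorname{int}S'$, then $\mathcal D^*(\Pi_{S'})\ge\Pi_S-e^{-c/h}$.

*Proof.* We first show that the image of $|z\rangle$ has exponentially small Husimi mass outside $S'$, uniformly for $z\in S$.

For $U$ this is the usual analytic nonstationary phase estimate. In the position integral for $\langle z'|U|z\rangle$, the Gaussians give exponential smallness unless $x'$ is close to $x$. A shift of the contour then gives it unless $p'$ is close to $p+Kf(x)$. Large $|p'|$ is controlled by the exponential weights of Sec. II A.

For $\mathcal D$, take $p>0$ and restrict $|z\rangle$ to $|hn-p|\le\eta$, with $\eta$ small. By Hoeffding's bound, we may also assume that $hk$ and $\hbar\sum_i(1-t_i)$ are within $O(\eta)$ of their means. These restrictions cause exponentially small errors. The amplitude $\langle z'|M_{+,k}|z\rangle$ then has Gaussian decay unless $p'$ is close to $\gamma p$.

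In the remaining case, Stirling's formula writes this amplitude as $h\sum_nA(hn)e^{\Psi(hn)/h}$, up to a phase. Here $A$ and $\Psi$ are analytic and uniformly bounded in a fixed disc about $p$. For real $q$ with $|q-p|\le\eta$,

$$\operatorname{Re}\Psi(q)\le-(q-p)^2/2,\qquad\operatorname{Im}\Psi'(q)=x'-x-p+O(\eta).$$

If $x'$ is away from $x+p$ modulo $2\pi$, we can arrange that $d\le\operatorname{Im}\Psi'\le2\pi-d$ for some $d>0$.

Write the sum as the integral of $Ae^{\Psi/h}/(e^{2\pi iq/h}-1)$ around a rectangle of small half-height $y$, whose vertical sides pass midway between lattice points. On the horizontal sides the integrand is $O(e^{(-dy+Cy^2)/h})$. On the vertical sides it is $O(e^{-\eta^2/(4h)})$. This proves the localization.

Now let $O$ be the identity minus the left side of (a) or (b). Then $0\le O\le1$, and we have shown that $\mathrm{Tr}\,O\Pi_S\le e^{-c/h}$. For the row operator $W=(O^{1/2},\Pi_S^{1/2})$,

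$$\|O+\Pi_S\|=\|W^\dagger W\|\le1+\|O^{1/2}\Pi_S^{1/2}\|\le1+(\mathrm{Tr}\,O\Pi_S)^{1/2}.$$

This is the required inequality. ∎

*Proof of Theorem 2.* Let $z_*=(x_*,0)$ be the last point of the given orbit on $p=0$. Add to $S$ small discs around the later points of the orbit, choosing their radii backward in time. We may thus assume that $F(z_*)=F_1(z_*)\in\operatorname{int}S$.

Choose a compact neighborhood $\tilde S$ of $F_0(S)$ and a square $S_0$ of half-width $r$ about $z_*$. Take them disjoint, with $F_1(\tilde S\cup S_0)\subset\operatorname{int}S$. Let $\tilde\rho=\mathcal D\rho$ be the state before the kick. Stationarity and Lemma 3 give

$$\mathrm{Tr}\,\rho\Pi_S\ge\mathrm{Tr}\,\tilde\rho\,(\Pi_{\tilde S}+\Pi_{S_0})-e^{-c/h}\ge\mathrm{Tr}\,\rho\Pi_S+\mathrm{Tr}\,\tilde\rho\,\Pi_{S_0}-2e^{-c/h}.$$

Hence $\mathrm{Tr}\,\tilde\rho\,\Pi_{S_0}\le2e^{-c/h}$.

Let $\tilde\rho_\delta\le\tilde\rho$ be the contribution of at most $\delta/h$ jumps. Since $k\le|n|$, we have $\langle\mathbf 1_{|\hat p|\le\delta}\rangle\le\mathrm{Tr}\,\tilde\rho_\delta$. The identity

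$$w_n(k)\,\gamma^{-(n-k)/2}=(1+\sqrt\gamma)^k\binom nk(1-\sqrt\gamma)^k(\sqrt\gamma)^{n-k}$$

implies

$$\mathrm{Tr}\,\tilde\rho_\delta\,e^{\lambda|\hat n|/2}\le2^{\delta/h}. \tag{29}$$

For small $\delta$, the Husimi mass of $\tilde\rho_\delta$ in $|p|>r$ is therefore exponentially small. So is its mass in the whole strip $|x-x_*|\le r$. The Husimi position marginal is a Gaussian smoothing of the position distribution. For the arc $I=\{|x-x_*|\le r/2\}$ we obtain

$$\mathrm{Tr}\,\tilde\rho_\delta\mathbf 1_I(\hat x)\le Ce^{-c_1/h},$$

with $c_1>0$ independent of small $\delta$.

There is $0<\vartheta<1$, depending only on $I$ and $\gamma$, such that

$$\|\psi\|\le C\,\|\psi\|_{L^2(I)}^{\vartheta}\,\|e^{\lambda|\hat n|/4}\psi\|^{1-\vartheta}. \tag{30}$$

Indeed, normalize the last norm to one. Then $\psi$ is analytic and bounded in $|\operatorname{Im}x|\le\lambda/8$, and its Lipschitz bound gives $\sup_I|\psi|\le C\|\psi\|_{L^2(I)}^{2/3}$. Apply the maximum principle to $\ln|\psi|$ in the periodic strip slit along $I$. The harmonic measure of $I$ is bounded below on the real circle, which gives (30). This is the classical two-constants argument.

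Hölder's inequality extends (30) to mixed states. With (29), it gives $\mathrm{Tr}\,\tilde\rho_\delta\le Ce^{-\vartheta c_1/h}\,2^{\delta/h}$. Taking $\delta$ small completes the proof. ∎

This depletion can activate a current of order one.

**Theorem 3.** There are a trigonometric polynomial $V$ and a nonempty open set of parameters $(K,\gamma)$ on which, for the Langevin noise (11),

$$\limsup_{\hbar\to0}C_Q<0,\qquad|C_T|\le e^{-c/T}\ \text{ for small }T.$$

Thus $|C_Q-C_{T(\hbar)}|$ stays bounded away from zero for every choice $T(\hbar)\to0$.

*Proof.* Fix a small $d>0$, and call the intervals $[\pi-d,\pi+d]+2\pi\mathbb Z$ windows. We choose $g(x)=x+Kf(x)$ with three properties:

1. On $[-\pi+d,\pi-d]$, $|g|<1/4$ and $|g'|<1/4$.
2. On $[\pi-d,\pi+d]$, $-2\pi<g<5\pi/2$, and $g'>3$ wherever $|g-\pi|\le1$.
3. At an interior point $x_*$ of this window, $g(x_*)=x_*-2\pi$ and $|g'(x_*)|<1/2$.

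To construct $g$, take it constant on the first interval. In the window, let it fall smoothly to a minimum $g(\pi)=-\pi$ and then rise steeply to the constant plus $2\pi$. A constant of size $O(d)$ gives $f$ zero mean. The three properties are $C^1$-open, so they also hold for a trigonometric polynomial of zero mean and an interval of $K$.

The orbits of $F$ obey

$$x_{t+1}=g(x_t)+\gamma p_{t-1},\qquad p_{t+1}=g(x_{t+1})-g(x_t)+\gamma(p_t-p_{t-1}). \tag{31}$$

Take $\gamma$ so small that $\gamma K\max|f|/(1-\gamma)\le d$. Then $|\gamma p_t|\le d$ on all bounded two-sided orbits.

*Quantum current.* At $\gamma=0$, the point $(x_*,-2\pi)$ is a sink of $F$ and is the image of $(x_*,0)$. A trapping neighborhood persists for small $\gamma$, so Theorem 2 applies.

It follows that $\langle1/N\rangle\to0$, and (5) gives $\mathcal J(b)\to0$ for fixed $b$. By Lemma 2, every weak limit of the Wigner distributions is a compactly supported $F$-invariant probability. It gives no mass to $p=0$.

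By property 1, an orbit that leaves the windows stays near the center of one cell forever. Almost every two-sided orbit of an invariant measure therefore lies always outside the windows or always inside them. In the first case, (31) gives $\sup|p_t|\le(\frac14+2\gamma)\sup|p_t|$, so $p_t\equiv0$. This case is excluded.

In the second case, property 2 shows that each step either stays in the same window or moves one window to the left. The mean of $p$ is thus $-2\pi$ times the probability of a step to the left.

If that probability were zero, almost every orbit would stay on a single branch with $g'>3$. Then (31) would give $(3+\gamma)\sup|p_t|\le(1+\gamma)\sup|p_t|$, and again $p_t\equiv0$. Every limit point of $C_Q$ is therefore negative. Since $C_Q$ is bounded, $\limsup C_Q<0$.

*Thermal current.* Iterating (10) in a stationary state gives

$$x_{t+1}=g(x_t)+r_t+y_t,\qquad|r_t|\le d.$$

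Here $y_t$ is a centered Gaussian variable of variance $T[s_1+s_2/(1-\gamma^2)]$, which is at most $2Ts_1$ for small $\gamma$.

Entering a window from outside requires $|y_t|\ge2$, and this has probability at most $2e^{-1/(Ts_1)}$. Given the past, $x_{t+1}$ is Gaussian with variance $Ts_1$. For small $T$, it falls outside the windows with probability at least $e^{-d^2/(Ts_1)}$. Equating the two fluxes bounds the mass of the windows by $2e^{-(1-d^2)/(Ts_1)}$.

The current is $2\pi$ times the mean change of the cell index $\lfloor(x+\pi)/2\pi\rfloor$ in one step. A change requires that $x_t$ lie in a window or that $|y_t|\ge2$. Both events have exponentially small probability, and the change has bounded second moment. Cauchy–Schwarz gives $|C_T|\le e^{-c/T}$. ∎

## IV. Conclusions

Reference [5] observed numerically that vacuum fluctuations blur regular dynamics, activate currents, and cannot be represented by one temperature across the parameter space. Theorem 1 gives exact laws for the first two effects at weak kicks: the width scales as $\hbar^{1/3}$ and the current as $\hbar^{2/3}$. Its corollary shows that the thermal description fails already at a single parameter point. Theorem 3 shows that it can fail for the current alone, by an amount that does not vanish with $\hbar$.

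The thermal correspondence conjectured in Refs. [4,7] therefore does not hold as a general semiclassical statement. This is compatible with its numerical success at fixed $\hbar$ in chaotic regions.

Our results have three limitations. They are asymptotic, and we give no rate of convergence in (17). Theorem 1 does not cover chaotic attractors. The order-one discrepancy is proved for a constructed potential; for the force (2) at strong kicks, Theorem 2 supplies a criterion to be checked on the classical map.

All these effects come from the behavior of the operators $L_\pm$ near $n=0$. The dependence of the current on $\hbar$ at weak kicks thus offers a direct test of this friction model, for example with cold atoms.
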